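\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\caL}{\mathcal L}
\newcommand{\caA}{\mathcal A}
\newcommand{\caS}{\mathcal S}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Aldous' spectral gap identity for self-dual asymmetric\\ particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particle systems on a finite lattice that are self-dual with respect to the multivariate $q$-Krawtchouk or $q$-Meixner polynomials of Carinci, Franceschini and Groenevelt. Particles jump one at a time, with arbitrary range and arbitrary configuration-dependent rates. We determine all such systems. In the exclusion case there is exactly one for each weighted graph on the lattice. It is ASEP$(q,\theta)$ when the graph is the path, and in general it tends to the symmetric exclusion process on the graph as $q\to1$. We prove that, for every graph and every number of particles, its spectral gap equals that of a single particle. This extends the Caputo--Liggett--Richthammer theorem for exclusion processes to every asymmetry. The proof rests on a $q$-analogue of the octopus inequality in the Temperley--Lieb algebra. We also obtain the one-particle identity for a class of inclusion processes containing ASIP$(q,\theta)$, for all $\theta>0$.
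\end{abstract}

\section{Introduction}

This paper is about asymmetric particle systems that share their self-duality with two nearest-neighbour models. One is the generalized asymmetric exclusion process ASEP$(q,\theta)$ of \cite{CGRS}, in which a site holds at most $\theta$ particles. The other is the asymmetric inclusion process ASIP$(q,\theta)$ of \cite{CGRS1}. Both are built from the Casimir element of $\mathcal U_q(\mathfrak{sl}_2)$, and both have a triangular self-duality generalizing that of Sch\"utz \cite{Schutz}. In \cite{CFG} they were shown to have \emph{orthogonal} self-duality functions, namely nested products of $q$-Krawtchouk and $q$-Meixner polynomials.

An orthogonal duality reduces the stationary correlations of a polynomial of degree $k$ to the dynamics of $k$ dual particles, see \cite[Section 4]{CFG}. In general only the case $k=1$ can be solved. It is therefore important to know whether one dual particle already sees the slowest mode of the system. Duality gives at once that the spectral gap is \emph{at most} that of one particle. The difficulty is the opposite inequality.

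For symmetric systems this is the well-known problem of Aldous. Caputo, Liggett and Richthammer \cite{CLR} proved that on every weighted graph the interchange process, and hence the symmetric exclusion process, has the spectral gap of the random walk. Their proof combines a network reduction, found independently by Dieker \cite{Dieker}, with the \emph{octopus inequality}. See \cite{Cesi,Zhu} for other approaches to this inequality, and \cite{KW,KS,CQS} for partial exclusion, inclusion and exchange models.

For asymmetric systems the identity was known, to our knowledge, only for nearest-neighbour jumps. For ASEP on a segment it follows from the work of Koma and Nachtergaele \cite{KN}. The stronger ferromagnetic ordering of energy levels is proved in \cite{NSS,NNS} for classes of $\mathcal U_q(\mathfrak{sl}_2)$-symmetric chains, including chains of higher spin. That ordering has counterexamples on other graphs \cite{SST}, so it cannot give a general theorem. Moreover the asymmetric duality functions depend on the order of the sites, and it is not clear a priori what the asymmetric process on a general graph should be.

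Here we settle both points for exclusion processes. We first find \emph{all} processes that move one particle at a time and have the self-duality of \cite{CFG}. They are indexed by weighted graphs, and their rates are explicit. We then prove that every exclusion process in this class has the spectral gap of one particle. In other words, the $q$-Krawtchouk self-duality alone forces Aldous' identity.

We follow the network reduction of \cite{CLR,Dieker}. The main new ingredient is a $q$-octopus inequality, in which transpositions are replaced by non-unitary braids. Its proof does not use the classical inequality. It is an induction that merges two arms of the octopus at a time, and at $q=1$ it also gives a short proof of Aldous' identity for symmetric exclusion. We do not treat multi-species systems, and our gap result for inclusion processes covers only part of the class, see Remark \ref{rem:open}.

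\subsection{Organization of the paper}
Section \ref{sec:models} introduces the duality functions and the processes on weighted graphs. The results are stated in Section \ref{sec:main}. In Section \ref{sec:corr} we apply them to two-time correlations and relaxation times. Section \ref{sec:constr} contains the classification. The $q$-octopus inequality and the gap identity for exclusion are proved in Section \ref{sec:asep}, and inclusion is treated in Section \ref{sec:asip}. The Appendix derives an expansion of the duality functions.

\section{The models}\label{sec:models}

Particles live on $\Lambda_L=\{1,\dots,L\}$, $L\ge2$. As in \cite{CFG}, a sign $\sigma$ distinguishes the two interactions:
\[
\begin{array}{llll}
\text{exclusion:}&\sigma=-1,&\theta\in\{1,2,\dots\},&\Omega_L=\{0,\dots,\theta\}^L,\\
\text{inclusion:}&\sigma=+1,&\theta\in(0,\infty),&\Omega_L=\{0,1,2,\dots\}^L.
\end{array}
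\]

\subsection{Notation}
We fix $q\in(0,1)$ and put
\[
\tau:=q^2,\qquad s:=\tau^{\sigma\theta},\qquad \{a\}:=\frac{1-\tau^a}{1-\tau},\qquad [a]_q:=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad (a)_m:=\prod_{k=0}^{m-1}(1-a\tau^k).
\]
We write $\delta_i$ for the configuration with one particle at $i$, and $x^{i,j}:=x-\delta_i+\delta_j$. The mass functions are
\[
x[a,b]:=\sum_{k=a}^bx_k,\qquad N_i^-(x):=x[1,i],\qquad N_i^+(x):=x[i,L],\qquad N(x):=x[1,L],
\]
with empty sums equal to $0$. The \emph{sector} $\Omega_{L,N}$ is the finite set of configurations with $N$ particles. Operators are identified with their matrices. We call $B$ a \emph{single-jump} operator if $B(x,y)=0$ unless $y=x$ or $y=x^{i,j}$ for some $i\ne j$.

\subsection{Reversible measure and duality functions}
Scalar products and adjoints are taken with respect to the positive measure
\[
\mu(x):=\prod_{i=1}^L(\sigma s^{i-1})^{x_i}\,\frac{(s)_{x_i}}{(\tau)_{x_i}},
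\]
which is one of the reversible measures of \cite{CGRS,CGRS1}. The $q$-Krawtchouk ($\sigma=-1$) and $q$-Meixner ($\sigma=+1$) duality functions of \cite{CFG} are
\begin{equation}\label{D}
D_\alpha(x,n):=\prod_{i=1}^L\ \sum_{y_i=0}^{x_i\wedge n_i}\frac{(\tau^{-x_i})_{y_i}(\tau^{-n_i})_{y_i}}{(s)_{y_i}(\tau)_{y_i}}
\Big(-\frac{\sigma}{\alpha}\,q^{1-\sigma\theta(2i-1)}\,\tau^{N_i^+(n)-N^-_{i-1}(x)}\Big)^{y_i}.
\end{equation}

\subsection{The processes on a weighted graph}
For a jump from $x$ to $x^{i,j}$ we write
\[
\ell:=\min(i,j),\qquad m:=\max(i,j),\qquad n:=x-\delta_i .
\]

\begin{definition}\label{def:model}
For $1\le a<b\le L$ let
\[
[\caL_{a,b}f](x):=\sum_{\substack{a\le i,j\le b\\ i\ne j}}r_{a,b}(x;i,j)\,[f(x^{i,j})-f(x)],
\]
\[
r_{a,b}(x;i,j):=\sigma q\,\{x_i\}\,\{x_j+\sigma\theta\}\;s^{j-b}\,\tau^{\,n[a,\ell-1]-n[m,b]}\;\varepsilon^-\varepsilon^+,
\]
where
\[
\varepsilon^-:=\begin{cases}1-\tau^{\theta-x_a}&\text{if }\ell>a\text{ and }\sigma=-1,\\1&\text{otherwise,}\end{cases}
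\qquad
\varepsilon^+:=\begin{cases}1-\tau^{x_b}&\text{if }m<b,\\1&\text{otherwise.}\end{cases}
\]
Given weights $c=(c_{ab})_{a<b}$ with $c_{ab}\ge0$, the process with generator
\[
\caL_c:=\sum_{a<b}c_{ab}\,\caL_{a,b}
\]
is called \textup{ASEP}$(q,\theta)$ (if $\sigma=-1$) or \textup{ASIP}$(q,\theta)$ (if $\sigma=+1$) on the graph $c$.
\end{definition}

The rates are non-negative and vanish when $x^{i,j}\notin\Omega_L$. The operators $\caL_{a,a+1}$ are exactly the bond generators of \cite{CGRS,CGRS1,CFG}. In the exclusion case a long edge $(a,b)$ produces jumps between its endpoints, together with other jumps inside $[a,b]$ whose rates are $O(1-q)$. As $q\to1$ only the former survive, with rate $x_i(\theta-x_j)$, and $\caL_c$ becomes the symmetric partial exclusion process with conductances $c$.

\section{Main Results}\label{sec:main}

We begin with the notion of self-duality used throughout.

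\begin{definition}
A Markov generator $\caL$ on $\Omega_L$ that conserves the number of particles is \textbf{self-dual} if
\[
\mathbb E_x[D_\alpha(x(t),n)]=\mathbb E_n[D_\alpha(x,n(t))]\qquad\text{for all }x,n\in\Omega_L,\ t\ge0,\ \alpha>0,
\]
where $x(t)$ and $n(t)$ both have generator $\caL$. Equivalently, $\caL D_\alpha=D_\alpha\caL^{\mathrm T}$ for all $\alpha>0$.
\end{definition}

Since $D_\alpha(x,n)$ is a polynomial in $1/\alpha$, it suffices to require this for infinitely many $\alpha$.

\subsection*{Classification of the self-dual processes}

\begin{theorem}\label{thm:class}
Let $\sigma=\pm1$. A single-jump Markov generator on $\Omega_L$ is self-dual if and only if it equals $\caL_c$ for some weights $c_{ab}\ge0$. The weights are unique, and $\caL_c$ is reversible with respect to $\mu$.
\end{theorem}

No locality, homogeneity or reversibility is assumed here.

\subsection*{Spectral gap for ASEP$(q,\theta)$}
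The spectral gap with $N$ particles is
\[
\gap_N(\caL):=\min\Big\{\frac{\langle f,-\caL f\rangle}{\langle f,f\rangle}\ :\ f:\Omega_{L,N}\to\R,\ f\neq0,\ \langle f,1\rangle=0\Big\}.
\]
The next theorem is our main result.

\begin{theorem}\label{thm:asep}
Let $\sigma=-1$. Let $\caL$ be any self-dual single-jump Markov generator, that is, the generator of \textup{ASEP}$(q,\theta)$ on any weighted graph. Then
\[
\gap_N(\caL)=\gap_1(\caL)\qquad\text{for all }1\le N\le\theta L-1 .
\]
\end{theorem}

\begin{remark}[Symmetric case]
Eigenvalues depend continuously on $q$. Letting $q\to1$ with $c$ fixed, we recover Aldous' identity for the symmetric (partial) exclusion process on an arbitrary weighted graph \cite{CLR}.
\end{remark}

\subsection*{The $q$-octopus inequality}
A \emph{Temperley--Lieb family on $M$ sites} consists of self-adjoint operators $e_1,\dots,e_{M-1}$ on a finite-dimensional real Hilbert space such that
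\begin{equation}\label{TL}
e_k^2=(1+\tau)e_k,\qquad e_ke_{k\pm1}e_k=\tau e_k,\qquad e_ke_l=e_le_k\quad(|k-l|\ge2).
\end{equation}
We set $T_k:=1-e_k$ and, for $1\le i<j\le M$,
\begin{equation}\label{Y}
Y_{ij}:=\tau^i\;T_{j-1}\cdots T_{i+1}\;e_i\;T_{i+1}\cdots T_{j-1}.
\end{equation}
These operators are positive semidefinite. For $\tau=1$ the $T_k$ represent adjacent transpositions, and $1-Y_{ij}$ represents the transposition of $i$ and $j$.

\begin{theorem}\label{thm:oct}
Let $\tau\in(0,1]$. For every Temperley--Lieb family, every $m\le M$ and all $c_2,\dots,c_m\ge0$,
\begin{equation}\label{oct}
\Big(\sum_{j=2}^mc_j\Big)\sum_{j=2}^mc_j\,Y_{1j}\ \ge\ \sum_{2\le i<j\le m}c_ic_j\,Y_{ij}.
\end{equation}
\end{theorem}

\subsection*{Spectral gap for ASIP$(q,\theta)$}

\begin{theorem}\label{thm:asip}
Let $\sigma=+1$ and $\theta>0$. If $c_{a,b+1}\le q^{2\theta}c_{ab}$ for all $a<b<L$, then $\gap_N(\caL_c)=\gap_1(\caL_c)$ for all $N\ge1$.
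\end{theorem}

\begin{remark}
The hypothesis holds for nearest-neighbour graphs with arbitrary weights. In the homogeneous models of \cite{CGRS,CGRS1} a single particle jumps at rates $q^{\pm\theta}[\theta]_q$. Hence both models have spectral gap $[\theta]_q\big(q^\theta+q^{-\theta}-2\cos(\pi/L)\big)$ in every sector with more than one configuration.
\end{remark}

\begin{remark}[Open cases]\label{rem:open}
We do not know whether Theorem \ref{thm:asip} holds for all weights, or whether Theorem \ref{thm:asep} has a multi-species version. The second question needs a new idea, because for $\tau<1$ inequality \eqref{oct} does not extend to the Hecke algebra. Indeed the representation $T_k=-\tau$ gives $Y_{ij}=(1+\tau)\tau^{2j-i-2}$. This violates \eqref{oct} when $m$ is large, $c_{m-1}=c_m=1$ and the other weights vanish.
\end{remark}

\section{Correlations and relaxation times}\label{sec:corr}

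In this section $\sigma=-1$, and we draw two consequences of Theorem \ref{thm:asep}.

\medskip\noindent
{\bf Two-time correlations.} The decay of every stationary correlation is controlled by one dual particle.

\begin{corollary}
Let $x(t)$ have generator $\caL_c$ and initial law proportional to $\mu$ on $\Omega_{L,N}$, with $1\le N<\theta L$. For all functions $f,h$,
\[
\big|\operatorname{Cov}\big(h(x(0)),f(x(t))\big)\big|\le e^{-t\gap_1(\caL_c)}\sqrt{\operatorname{Var}(h)\operatorname{Var}(f)} .
\]
Equality holds for the non-constant function $f=h=\sum_i\varphi(\delta_i)\big(q^{2N^+_{i+1}}-q^{2N_i^+}\big)$, where $\varphi$ is a one-particle eigenfunction realizing the gap.
\end{corollary}

\begin{proof}
The bound follows from Theorem \ref{thm:asep} and the spectral theorem. By \eqref{power} below, the stated function is a non-zero multiple of the eigenfunction constructed in Lemma \ref{lem:easy}.
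\end{proof}

\noindent
{\bf Relaxation times.} Up to constants depending only on $q$ and $\theta$, the gap is the weight of the weakest cut.

\begin{corollary}
Let $\kappa:=\min_{1\le k<L}\sum_{a\le k<b}c_{ab}$ and $v:=q^{-\theta}[\theta]_q$. For all $L$, all $c$ and all $1\le N<\theta L$,
\[
(1-q^{2\theta})(1-q^\theta)^2\,v\kappa\ \le\ \gap_N(\caL_c)\ \le\ \frac{v\kappa}{1-q^{2\theta}} .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:asep} we may take $N=1$. Write $u_i=u(\delta_i)$ and $\mu_i=\mu(\delta_i)\propto q^{-2\theta i}$. Under $\caL_{a,b}$ a single particle moves only between $b$ and the sites $i\in[a,b-1]$. The rate from $i$ to $b$ is $v$ if $i=a$, and $(1-q^{2\theta})v$ otherwise. So $\langle u,-\caL_cu\rangle$ lies between $(1-q^{2\theta})vE(u)$ and $vE(u)$, where
\[
E(u):=\sum_{a<b}c_{ab}\sum_{i=a}^{b-1}\mu_i(u_i-u_b)^2 .
\]
Let $k$ attain the minimum in $\kappa$ and let $u$ be the indicator of $[1,k]$. Then $E(u)\le\kappa\sum_{i\le k}\mu_i$ and $\min_z\sum_i\mu_i(u_i-z)^2\ge(1-q^{2\theta})\sum_{i\le k}\mu_i$. This gives the upper bound.

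For the lower bound, give each arc $a\to b$ capacity $c_{ab}$ and each arc $i+1\to i$ infinite capacity. By the max-flow min-cut theorem there are simple paths from $1$ to $L$, with weights of total sum $\kappa$, that respect the capacities. Fix one of them. For each $i<L$ it contains an arc $a\to b$ with $a\le i<b$; choose one and put $b(i):=b$. Iterating $i\mapsto b(i)$ leads to $L$, so
\[
\sqrt{\mu_i}\,|u_i-u_L|\le\sum_{j=i}^{L-1}q^{\theta(j-i)}\sqrt{\mu_j}\,|u_j-u_{b(j)}| .
\]
Young's inequality gives $\sum_j\mu_j(u_j-u_{b(j)})^2\ge(1-q^\theta)^2\sum_i\mu_i(u_i-u_L)^2$. Summing over the weighted paths, $E(u)\ge\kappa(1-q^\theta)^2\sum_i\mu_i(u_i-u_L)^2$.
\end{proof}

\section{Construction of the self-dual processes}\label{sec:constr}

In this section we prove Theorem \ref{thm:class}, for both values of $\sigma$.

\subsection{From duality to symmetry}
Up to normalization, the ladder operators of $\mathcal U_q(\mathfrak{sl}_2)$ act on functions as
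\begin{align*}
[\caA f](x)&:=\sum_i\tau^{N^-_{i-1}(x)}(1-\tau^{x_i})\,f(x-\delta_i),\\
[\caA^* f](x)&\phantom{:}=\sum_i\sigma s^{i-1}\tau^{N^-_{i-1}(x)}(1-s\tau^{x_i})\,f(x+\delta_i).
\end{align*}
The second is the adjoint of the first because $\mu(x+\delta_i)/\mu(x)=\sigma s^{i-1}(1-s\tau^{x_i})/(1-\tau^{x_i+1})$. The coefficients telescope, so that
\begin{equation}\label{const}
[\caA1](x)=1-\tau^{N(x)},\qquad [\caA^*1](x)=\sigma(1-s^L\tau^{N(x)}).
\end{equation}
Commutation with $\caA$ is the $q$-analogue of the consistency property of \cite{CGR}.

\begin{lemma}\label{lem:sym}
A number-conserving generator $\caL$ is self-dual if and only if $\caL=\caL^*$ and $\caL\caA=\caA\caL$.
\end{lemma}

\begin{proof}
Put $S_\alpha(x,n):=D_\alpha(x,n)\mu(n)$. Self-duality means $\caL S_\alpha=S_\alpha\caL^*$. By Lemma \ref{lem:app}, the block of $S_\alpha$ with $N(x)=N$ and $N(n)=N'$ is
\[
\sum_{k=0}^{N\wedge N'}\beta_{k,N,N'}\;\alpha^{-k}\,\caA^{N-k}(\caA^*)^{N'-k},
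\]
with non-zero constants $\beta_{k,N,N'}$. Compare the coefficients of $\alpha^{-k}$. The block $(k,k)$ gives $\caL=\caL^*$, and the block $(k+1,k)$ then gives $\caL\caA=\caA\caL$. Conversely, these two relations imply that $\caL$ commutes with $\caA^*$, hence with $S_\alpha$.
\end{proof}

We denote by $\caS$ the vector space of self-adjoint single-jump operators $B$ with $B\caA=\caA B$ and $B1=0$.

\subsection{Casimir operators of intervals}
Let $\gamma_N:=\sigma\tau^{1-N}(1-\tau^N)(1-s^L\tau^{N-1})$. Then $\gamma_0=0$, $\gamma_1>0$ and
\begin{equation}\label{gamma}
\gamma_N-\gamma_1=\sigma(\tau^{1-N}-1)(1-s^L\tau^N).
\end{equation}

\begin{lemma}\label{lem:cas}
On $\Omega_{L,N}$ one has
\begin{equation}\label{G}
G:=\tau^{1-N}\caA\caA^*-\gamma_N=\tau^{-N}\caA^*\caA-\gamma_{N+1}.
\end{equation}
The operator $G$ belongs to $\caS$, and
\begin{equation}\label{Grates}
G(x,x^{i,j})=\sigma(1-\tau^{x_i})(1-s\tau^{x_j})\,s^{j-1}\,\tau^{\,n[1,\ell-1]-n[m,L]} .
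\end{equation}
\end{lemma}

\begin{proof}
Both products are single-jump operators. For $i\ne j$,
\[
\caA\caA^*(x,x^{i,j})=\sigma(1-\tau^{x_i})(1-s\tau^{x_j})\,s^{j-1}\,\tau^{N^-_{i-1}(n)+N^-_{j-1}(n)} .
\]
In $\caA^*\caA(x,x^{i,j})$ the exponent of $\tau$ is larger by $\mathbf 1_{i<j}+\mathbf 1_{j<i}=1$. Thus the two expressions in \eqref{G} have the same off-diagonal entries, given by \eqref{Grates}. Both annihilate constants by \eqref{const}, so they are equal. Finally, for $f$ on $\Omega_{L,N}$ we get $G\caA f=\tau^{-N}\caA\caA^*\caA f-\gamma_{N+1}\caA f=\caA Gf$.
\end{proof}

For $a<b$ let $\caA_{a,b}$ and $G_{a,b}$ be the operators $\caA$ and $G$ of the lattice $\{a,\dots,b\}$, acting on these coordinates only. Put $G_{a,b}:=0$ if $b\le a$. Up to normalization the $G_{a,b}$ are the intermediate Casimir operators known from the higher rank Askey--Wilson algebra \cite{DDV}.

The operator $G_{a,b}$ conserves $x[a,b]$, so it is self-adjoint for $\mu$ and commutes with the terms $i\notin[a,b]$ of $\caA$. The remaining terms add up to $\tau^{N^-_{a-1}}\caA_{a,b}$, which commutes with $G_{a,b}$ by Lemma \ref{lem:cas}. Hence $G_{a,b}\in\caS$.

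By \eqref{Grates}, a jump with $m<b$ has its rate multiplied by $\tau^{x_b}$ when $b$ is replaced by $b-1$. A jump with $\ell>a$ has its rate multiplied by $s^{-1}\tau^{-x_a}$ when $a$ is replaced by $a+1$. Comparing with Definition \ref{def:model}, we find
\begin{equation}\label{LG}
\caL_{a,b}=\frac{q\,s^{a-b}}{(1-\tau)^2}\times
\begin{cases}
G_{a,b}-G_{a,b-1}-G_{a+1,b}+G_{a+1,b-1}&\text{if }\sigma=-1,\\
G_{a,b}-G_{a,b-1}&\text{if }\sigma=+1.
\end{cases}
\end{equation}
In particular $\caL_{a,b}\in\caS$.

\subsection{Proof of Theorem \ref{thm:class}}
The key point is that an element of $\caS$ is determined by its action on one particle.

\begin{proposition}\label{prop:uniq}
If $B\in\caS$ vanishes on $\Omega_{L,1}$, then $B=0$.
\end{proposition}

\begin{proof}
Suppose that $B$ vanishes on $\Omega_{L,N-1}$, with $N\ge2$. From $B\caA=\caA B$ we get
\begin{equation}\label{harm}
\sum_{k:\ z+\delta_k\in\Omega_L}B(x,z+\delta_k)\,\caA(z+\delta_k,z)=0,\qquad x\in\Omega_{L,N},\ z\in\Omega_{L,N-1},
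\end{equation}
and all the entries of $\caA$ in this sum are positive. Also, $B(x,y)$ and $B(y,x)$ always have the same sign in $\{-1,0,1\}$.

Let $x=n+\delta_i$ and $y=n+\delta_j$ belong to $\Omega_{L,N}$, with $i\ne j$. Choose a site $p$ with $n_p\ge1$. Exchanging $x$ and $y$ if necessary, we may assume $p\ne j$. Take $z=y-\delta_p$ in \eqref{harm}. Since $z+\delta_k-x=\delta_j+\delta_k-\delta_i-\delta_p$, only $k\in\{i,p\}$ can contribute.

If $p=i$, this gives $B(x,y)=0$. If $p\ne i$, it shows that $B(x,y)$ and $B(x,y')$ have opposite signs, where $y':=x^{p,j}$. The configurations $x,y,y'$ are obtained by adding to $n-\delta_p$ one particle at two of the three sites $i,j,p$. So the same conclusion holds at each vertex of this triangle, and
\[
\operatorname{sgn}B(x,y)=-\operatorname{sgn}B(x,y')=\operatorname{sgn}B(y,y')=-\operatorname{sgn}B(x,y).
\]
Again $B(x,y)=0$. The diagonal entries vanish because $B1=0$. The claim follows by induction on $N$.
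\end{proof}

\noindent
{\bf Conclusion of the proof.} By Lemma \ref{lem:sym} and \eqref{LG}, every $\caL_c$ is self-dual and reversible. Conversely, a self-dual single-jump generator $\caL$ belongs to $\caS$.

The self-adjoint operators on $\Omega_{L,1}$ that annihilate constants form a space of dimension $\binom L2$. On $\Omega_{L,1}$ the operator $\caL_{a,b}$ connects $b$ to each of $a,\dots,b-1$ and connects no other pair of sites. So these restrictions are linearly independent, and they form a basis. By Proposition \ref{prop:uniq}, $\caL=\sum c_{ab}\caL_{a,b}$ with unique real coefficients.

It remains to show $c_{ab}\ge0$. Consider the rate of $\caL$ from $n+\delta_a$ to $n+\delta_b$. For exclusion take $n=\theta(\delta_1+\dots+\delta_{a-1})$. The factors $\varepsilon^\pm$ remove every edge except $(a,b)$, so the rate is a positive multiple of $c_{ab}$. For inclusion take $n=K\delta_{a-1}$, or $n=0$ if $a=1$. The rate is then a positive multiple of $c_{ab}+\tau^K\sum_{a'<a}c_{a'b}$, and we let $K\to\infty$. \qed

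\subsection{The upper bound on the gap}

\begin{lemma}\label{lem:easy}
Let $\varphi$ be an eigenfunction of $\caL_c$ on $\Omega_{L,1}$ with $\langle\varphi,1\rangle=0$. Let $N\ge1$, with $N<\theta L$ if $\sigma=-1$. Then $\varphi_N:=\caA^{N-1}\varphi$ is a non-zero eigenfunction on $\Omega_{L,N}$ with the same eigenvalue, and $\langle\varphi_N,1\rangle=0$. In particular $\gap_N(\caL_c)\le\gap_1(\caL_c)$.
\end{lemma}

\begin{proof}
The eigenvalue equation follows from $\caL_c\caA=\caA\caL_c$. The condition $\langle\varphi,1\rangle=0$ means $\caA^*\varphi=0$. So $G\varphi=-\gamma_1\varphi$, and hence $G\varphi_N=-\gamma_1\varphi_N$. Since $G1=0$, this gives $\langle\varphi_N,1\rangle=0$. By \eqref{G}, for $N\ge2$,
\[
\|\varphi_N\|^2=\tau^{N-1}(\gamma_N-\gamma_1)\|\varphi_{N-1}\|^2,
\]
and $\gamma_N>\gamma_1$ in the stated range by \eqref{gamma}.
\end{proof}

\section{Proofs for ASEP$(q,\theta)$}\label{sec:asep}

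In Sections \ref{ssec:oct} and \ref{ssec:red} we work with an arbitrary Temperley--Lieb family and $\tau\in(0,1]$. We write $X[f]:=\langle f,Xf\rangle$.

\subsection{Proof of Theorem \ref{thm:oct}}\label{ssec:oct}
The spectrum of $T_k$ is contained in $\{1,-\tau\}$. Expanding with \eqref{TL} gives
\begin{gather}
T_k^{-1}=1-\tau^{-1}e_k,\qquad T_k^2=1-(1-\tau)e_k,\qquad T_k^{-2}=1+(1-\tau)\tau^{-2}e_k,\label{T1}\\
T_kT_{k+1}T_k=1-e_k-e_{k+1}+e_ke_{k+1}+e_{k+1}e_k=T_{k+1}T_kT_{k+1},\label{T2}\\
T_{k+1}e_kT_{k+1}=e_k-e_ke_{k+1}-e_{k+1}e_k+\tau e_{k+1}=\tau\,T_k^{-1}e_{k+1}T_k^{-1}.\label{T3}
\end{gather}
It follows that
\begin{equation}\label{shift}
Y_{i,j+1}=T_jY_{ij}T_j\quad(i<j),\qquad Y_{i+1,j}=T_iY_{ij}T_i\quad(i+1<j).
\end{equation}
The first identity is the definition. The second is \eqref{T3} when $j=i+2$, and it extends to larger $j$ because $T_i$ commutes with $T_{i+2},\dots,T_{j-1}$.

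The following lemma evaluates $Y_{ik}$ on the range of $e_k$ in terms of shorter edges.

\begin{lemma}\label{lem:compress}
Let $1\le i<k<M$ and $g\in\Ran e_k$. Then
\[
Y_{ik}[g]=\frac{\tau^k}{1+\tau}\|g\|^2+\sum_{i<l<k}\rho_l\,Y_{il}[g],\qquad \rho_l:=\frac{(1-\tau)\tau^{k-1-l}}{1+\tau}.
\]
The numbers $\rho_l\ge0$ do not depend on $i$, and $\sum_{l<k}\rho_l\le1$.
\end{lemma}

\begin{proof}
Put $g_{i+1}:=g$ and $g_{l+1}:=T_{l-1}^{-1}g_l$ for $i<l<k$, so that $g=T_i\cdots T_{l-2}\,g_l$. By the second identity in \eqref{shift},
\[
Y_{il}[g]=Y_{l-1,l}[g_l]=\tau^{l-1}e_{l-1}[g_l],\qquad i<l\le k .
\]
By \eqref{T1} we obtain
\[
\|g_{l+1}\|^2=\|g_l\|^2+(1-\tau)\tau^{-l-1}Y_{il}[g],\qquad i<l<k.
\]
The operators $T_i,\dots,T_{k-2}$ commute with $e_k$, so $e_kg_k=(1+\tau)g_k$. The relation $e_ke_{k-1}e_k=\tau e_k$ then gives $e_{k-1}[g_k]=\tau\|g_k\|^2/(1+\tau)$. Therefore $Y_{ik}[g]=\tau^k\|g_k\|^2/(1+\tau)$, and we conclude by summing the previous display over $l$.
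\end{proof}

Let $O_m(c_2,\dots,c_m)$ be the left side of \eqref{oct} minus the right side. We prove $O_m\ge0$ by induction on $m$. Clearly $O_1=0$ and $O_2=c_2^2Y_{12}\ge0$. Let $m=k+1\ge3$, and put
\[
\bar c:=\sum_{j=2}^{k+1}c_j,\qquad C:=c_k+c_{k+1},\qquad W_l:=\bar c\,Y_{1l}-\sum_{i=2}^{l-1}c_iY_{il}\quad(2\le l\le k),\qquad R:=\sum_{l=2}^{k-1}c_lW_l .
\]
If $C=0$ then $O_{k+1}=O_{k-1}$, so we assume $C>0$ and set $p:=c_{k+1}/C$. By the first identity in \eqref{shift},
\begin{equation}\label{split}
O_{k+1}=R+c_kW_k+c_{k+1}T_kW_kT_k-c_kc_{k+1}\tau^ke_k .
\end{equation}

\medskip\noindent
{\bf Merging the last two arms.} By the induction hypothesis,
\[
O':=R+CW_k=O_k(c_2,\dots,c_{k-1},C)\ge0,\qquad R=O_{k-1}(c_2,\dots,c_{k-1})+C\sum_{l=2}^{k-1}c_lY_{1l}\ge0 .
\]
The operator $R$ is a polynomial in $e_1,\dots,e_{k-2}$, so it commutes with $T_k$. Hence $R-T_kRT_k=R(1-T_k^2)\ge0$, and \eqref{split} gives
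\[
O_{k+1}\ge(1-p)\,O'+p\,T_kO'T_k-p(1-p)\,C^2\tau^ke_k .
\]
Fix a vector $f$ and let $g:=f-T_kf=e_kf$. Then $e_k[f]=\|g\|^2/(1+\tau)$. Since $O'\ge0$,
\[
(1-p)\,O'[f]+p\,O'[T_kf]=O'\big[(1-p)f+pT_kf\big]+p(1-p)\,O'[g]\ \ge\ p(1-p)\,O'[g].
\]
We conclude that
\begin{equation}\label{merged}
O_{k+1}[f]\ \ge\ p(1-p)\Big(O'[g]-\frac{C^2\tau^k}{1+\tau}\|g\|^2\Big).
\end{equation}

\medskip\noindent
{\bf Removing the merged arm.} Apply Lemma \ref{lem:compress} to each term of $W_k[g]$. As $\bar c-\sum_{i=2}^{k-1}c_i=C$, we get
\[
W_k[g]=\frac{C\tau^k}{1+\tau}\|g\|^2+\sum_{l=2}^{k-1}\rho_l\,W_l[g].
\]
Put $c'_l:=c_l+C\rho_l$ for $2\le l\le k-1$. The bracket in \eqref{merged} equals
\[
\sum_{l=2}^{k-1}c_l'\,W_l[g]=\bar c\sum_{l=2}^{k-1}c'_l\,Y_{1l}[g]-\sum_{2\le i<l\le k-1}c_i\,c'_l\,Y_{il}[g].
\]
Now $\sum_lc'_l\le\bar c$, because $\sum_l\rho_l\le1$. Also $c_i\le c_i'$, and all $Y_{il}$ are positive semidefinite. So the last expression is at least $O_{k-1}(c_2',\dots,c'_{k-1})[g]$, which is non-negative by the induction hypothesis. \qed

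\subsection{Network reduction}\label{ssec:red}
The \emph{one-particle family} acts on $V:=\R^M$, with scalar product $\sum_i\tau^{-i}u_iu'_i$ and standard basis $\chi_1,\dots,\chi_M$, by
\[
e_ku=(u_k-u_{k+1})(\chi_k-\tau\chi_{k+1}).
\]
These operators are self-adjoint and satisfy \eqref{TL}. We have $e_i[u]=\tau^{-i}(u_i-u_{i+1})^2$ and $(T_ku)_k=u_{k+1}$. The vector $T_{i+1}\cdots T_{j-1}u$ therefore has coordinates $u_i,u_j$ at the positions $i,i+1$, and
\begin{equation}\label{YV}
Y_{ij}[u]=(u_i-u_j)^2,\qquad u\in V.
\end{equation}
For weights $w_{ij}\ge0$ let $\lambda(w)$ be the largest $\lambda$ such that
\begin{equation}\label{lam}
\sum_{i<j}w_{ij}(u_i-u_j)^2\ge\lambda\min_{z\in\R}\sum_i\tau^{-i}(u_i-z)^2\qquad\text{for all }u\in V.
\end{equation}

\begin{proposition}\label{prop:TL}
For any Temperley--Lieb family on $M\ge2$ sites, let $P$ be the orthogonal projection onto $\bigcap_k\ker e_k$. Then, for all $w_{ij}\ge0$,
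\[
H_w:=\sum_{i<j}w_{ij}Y_{ij}\ \ge\ \lambda(w)(1-P).
\]
\end{proposition}

\begin{proof}
Shifting all site labels multiplies $H_w$ and $\lambda(w)$ by the same power of $\tau$, so the statement does not depend on the first label. We use induction on $M$. For $M=2$ both sides equal $w_{12}\tau(1+\tau)(1-P)$. Let $M\ge3$. We may assume $\lambda:=\lambda(w)>0$, so that $\bar w:=\sum_jw_{1j}>0$. Note that $H_wP=0$.

Define reduced weights $w'_{ij}:=w_{ij}+w_{1i}w_{1j}/\bar w$ on the sites $2,\dots,M$. Extend any $(u_2,\dots,u_M)$ by $u_1:=\sum_jw_{1j}u_j/\bar w$. The left side of \eqref{lam} is then the same for $w$ and $w'$, while the minimum on the right can only increase when site $1$ is added. Hence $\lambda(w')\ge\lambda$. Let $P'$ be the projection onto $\bigcap_{k\ge2}\ker e_k$. Theorem \ref{thm:oct} and the induction hypothesis give
\begin{equation}\label{red}
H_w\ge H_{w'}\ge\lambda(1-P').
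\end{equation}

For $f\in\Ran P'$ put $f_1:=f$ and $f_{j+1}:=T_jf_j$. By \eqref{T1},
\[
T_kf_k=f_{k+1},\qquad T_kf_{k+1}=\tau f_k+(1-\tau)f_{k+1}.
\]
Moreover $T_kf_j=f_j$ for $j\notin\{k,k+1\}$. For $j<k$ this holds because $T_k$ commutes with $T_{j-1}\cdots T_1$ and fixes $f$. For $j>k+1$ it follows from $T_kT_{j-1}\cdots T_1=T_{j-1}\cdots T_1T_{k+1}$, a consequence of \eqref{T2}. The vectors $\tau^{j-1}\chi_j\in V$ satisfy the same relations. So the linear map $\iota_f:\tau^{j-1}\chi_j\mapsto f_j$ intertwines every $e_k$, and hence $H_w$.

Let $\mathcal K$ be the sum of the spaces $\iota_f(V)$ over $f\in\Ran P'$. It is invariant under all $e_k$ and contains $\Ran P'\supset\Ran P$. By \eqref{YV}, $V$ is spanned by the constant vector and by eigenvectors of $H_w$ with eigenvalue at least $\lambda$. The maps $\iota_f$ send the constant vector into $\Ran P$. Thus $\mathcal K$ is spanned by $\Ran P$ and by eigenvectors with eigenvalue at least $\lambda$, which proves the inequality on $\mathcal K$. On the invariant subspace $\mathcal K^\perp$ we have $P'=0$, and it follows from \eqref{red}.
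\end{proof}

\subsection{The case $\theta=1$}
Take $\sigma=-1$ and $\theta=1$ on $M$ sites. We denote configurations by $\eta\in\{0,1\}^M$ and mark the objects of this model with a tilde, so that $\tilde\mu(\eta)=\prod_k\tau^{-k\eta_k}$. Let
\[
e_k:=-q\,\tilde\caL_{k,k+1}.
\]
Then $T_k=1-e_k$ is a stochastic matrix. It attempts to exchange $\eta_k$ and $\eta_{k+1}$. The attempt is refused with probability $1-\tau$ if $(\eta_k,\eta_{k+1})=(0,1)$, and is accepted otherwise.

The $e_k$ form a Temperley--Lieb family, as is well known \cite{ADHR}. Indeed, on two or three consecutive sites they vanish if the sites are all empty or all full, and otherwise they act as the one-particle family or its mirror image. The one-particle sector is $V$, and $\Ran P$ consists of the functions of $N(\eta)$.

\begin{lemma}\label{lem:single}
In this family, $Y_{ij}\in\tilde\caS$ for all $i<j$.
\end{lemma}

\begin{proof}
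The operator $Y_{ij}$ is self-adjoint, commutes with $\tilde\caA$ and annihilates constants, because the $e_k$ do. Let $J_{ij}:=T_{j-1}\cdots T_i\,T_i\cdots T_{j-1}$ and $J_{jj}:=1$. By \eqref{T1}, $(1-\tau)Y_{ij}=\tau^i(J_{i+1,j}-J_{ij})$. It is thus enough to show that the stochastic matrix $J_{ij}$ is single-jump.

This matrix describes two sweeps. The first tries to carry the content of site $j$ to site $i$, and the second tries to carry it back. If no exchange is refused, they cancel. In the first sweep a refusal can occur only when a carried particle meets a hole. From then on the hole is carried, and there is no further refusal. The outcome is that of a sweep without refusals started from $\eta'$, where $\eta'=\eta$ or $\eta'=\eta^{j,a}$ for some $a$. In the second sweep a refusal can occur only when a carried hole meets a particle, and again at most once. The final configuration is $\eta'$ or $(\eta')^{b,j}$ for some $b$. In every case it differs from $\eta$ by at most one jump.
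\end{proof}

\subsection{Proof of Theorem \ref{thm:asep}}
We pass to general $\theta$ by fusion (see \cite{Kuan} for this technique). Let $M=\theta L$ and cut $\{1,\dots,M\}$ into $L$ consecutive blocks of $\theta$ sites. Let $x(\eta)\in\Omega_L$ be the vector of block sums, and $[\Phi f](\eta):=f(x(\eta))$. The $q$-binomial theorem gives
\[
\sum_{I\subset\{1,\dots,\theta\},\,|I|=r}\ \prod_{k\in I}\tau^{-k}=(-1)^r\frac{(s)_r}{(\tau)_r}.
\]
So the image of $\tilde\mu$ under $\eta\mapsto x(\eta)$ is $\mu$, and $\Phi$ is an isometry. The coefficients of $\tilde\caA$ and $\tilde\caA^*$ at site $k$ are, respectively,
\[
\tau^{N^-_{k-1}(\eta)}-\tau^{N_k^-(\eta)}\qquad\text{and}\qquad \tau^{N_k^-(\eta)-k}-\tau^{N^-_{k-1}(\eta)-(k-1)} .
\]
Summed over a block, they telescope to the coefficients of $\caA$ and $\caA^*$. Hence
\begin{equation}\label{fus}
\tilde\caA\Phi=\Phi\caA,\qquad \tilde\caA^*\Phi=\Phi\caA^* .
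\end{equation}

Let $\caL$ be as in the theorem, so that $\caL\in\caS$. For $K\ge0$ define weights $w^K$ on $\{1,\dots,M\}$ by
\[
w^K_{\theta i,\theta j}:=\mu(\delta_i)\caL(\delta_i,\delta_j)\quad(i<j),\qquad w^K_{k,k+1}:=K\quad\text{if $k$ and $k+1$ lie in the same block},
\]
all other weights being zero. We claim that
\begin{equation}\label{compr}
-\caL=\Phi^*H_{w^K}\Phi .
\end{equation}
The right side is self-adjoint and annihilates constants. It commutes with $\caA$, by Lemma \ref{lem:single}, the first relation in \eqref{fus} and the adjoint of the second. Its $(x,y)$ entry is a linear combination of entries $H_{w^K}(\eta,\eta')$ with $x(\eta)=x$ and $x(\eta')=y$, so it is single-jump by Lemma \ref{lem:single}. Thus it belongs to $\caS$. By \eqref{YV}, the two sides of \eqref{compr} have the same quadratic form on $\Omega_{L,1}$. Proposition \ref{prop:uniq} now gives \eqref{compr}.

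Let $1\le N<\theta L$, and let $f$ be a function on $\Omega_{L,N}$ with $\langle f,1\rangle=0$. Then $P\Phi f=0$, and Proposition \ref{prop:TL} yields $\langle f,-\caL f\rangle\ge\lambda(w^K)\|f\|^2$. Therefore
\[
\lambda(w^K)\le\gap_N(\caL)\qquad\text{for every }K.
\]
Choose unit vectors $u^K\in V$, orthogonal to the constants, with $H_{w^K}[u^K]=\lambda(w^K)$. Along a sequence $K\to\infty$ they converge to a unit vector $u$ orthogonal to the constants. Since $\lambda(w^K)$ is bounded, $u$ is constant on each block. So $u=\Phi\varphi$, with $\|\varphi\|=1$ and $\langle\varphi,1\rangle=0$, and
\[
\gap_1(\caL)\le\langle\varphi,-\caL\varphi\rangle=H_{w^0}[u]=\lim H_{w^0}[u^K]\le\sup_K\lambda(w^K)\le\gap_N(\caL).
\]
The opposite inequality is Lemma \ref{lem:easy}. \qed

\section{Proof for ASIP$(q,\theta)$}\label{sec:asip}

In this section $\sigma=+1$ and we prove Theorem \ref{thm:asip}. We compare the process with a heat-bath dynamics that is monotone, and apply to the latter the coupling argument of Wilson \cite{Wilson}. By \eqref{LG} and summation by parts, with $c_{a,L+1}:=0$,
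\[
\caL_c=\sum_{a<b}\beta_{ab}\,G_{a,b},\qquad \beta_{ab}=\frac{q\,s^{a-b-1}}{(1-\tau)^2}\,(s\,c_{ab}-c_{a,b+1})\ge0 .
\]

\medskip\noindent
{\bf Comparison.} Iterating the decomposition $\Ran\caA\oplus\ker\caA^*$ shows that the functions on $\Omega_{L,N}$ are spanned by the functions $\caA^{N-k}f$, with $0\le k\le N$, $f$ defined on $\Omega_{L,k}$ and $\caA^*f=0$. On these, $-G$ acts as $\gamma_k$. The case $k=0$ gives the constants, and $\gamma_k\ge\gamma_1>0$ for $k\ge1$ by \eqref{gamma}.

Apply this to the interval $[a,b]$. Let $P_{a,b}$ be the orthogonal projection onto $\ker G_{a,b}$. It resamples the configuration in $[a,b]$ according to $\mu$, conditionally on $x[a,b]$. With $\gamma_{ab}:=(1-\tau)(1-s^{b-a+1})$ we get $-G_{a,b}\ge\gamma_{ab}(1-P_{a,b})$, with equality on $\Omega_{L,1}$. So the Markov generator
\[
\mathcal H:=\sum_{a<b}\beta_{ab}\gamma_{ab}(P_{a,b}-1)
\]
satisfies $\gap_N(\caL_c)\ge\gap_N(\mathcal H)$ and $\gap_1(\mathcal H)=\gap_1(\caL_c)=:\lambda$. It commutes with $\caA$, because $P_{a,b}$ is a spectral projection of $G_{a,b}$. By Lemma \ref{lem:easy} it remains to show that $\gap_N(\mathcal H)\ge\lambda$.

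\medskip\noindent
{\bf Coupling.} For $x,y\in\Omega_{L,N}$ write $x\preceq y$ if $N_i^-(x)\le N_i^-(y)$ for all $i$. By \eqref{const}, removing one of $r$ particles in $[a,b]$ with the Markov kernel $\caA_{a,b}/(1-\tau^r)$ maps the conditioned measure with $r$ particles to the one with $r-1$ particles. Hence two resamplings of $[a,b]$ can be coupled so that, inside $[a,b]$, the configuration with fewer particles is contained in the other.

This coupling preserves $x\preceq y$. If $x[a,b]\le y[a,b]$, use $N_i^-(x)=N^-_{a-1}(x)+x[a,i]$ for $i\in[a,b]$. Otherwise use $N_i^-(x)=N_b^-(x)-x[i+1,b]$.

The function $F(x):=\sum_{i=1}^{L-1}\tau^{N^+_{i+1}(x)}$ is strictly increasing for $\preceq$. By \eqref{power}, the image under $\caA^{N-1}$ of the functions on $\Omega_{L,1}$ is spanned by the functions $\tau^{N^+_{i+1}}-\tau^{N_i^+}$. This span contains the constants and $F$. Therefore $e^{t\mathcal H}F$ equals a constant plus $O(e^{-\lambda t})$.

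Every $x\in\Omega_{L,N}$ satisfies $x\preceq y:=N\delta_1$. For the coupled processes started from $x$ and $y$, and a constant $C$ independent of $t$,
\[
\mathbb P\big(x(t)\ne y(t)\big)\le C\,\mathbb E\big[F(y(t))-F(x(t))\big]=O(e^{-\lambda t}).
\]
If $\mathcal Hf=-\lambda'f$ and $f$ is not constant, choose $x$ with $f(x)\ne f(y)$. Then $e^{-\lambda't}|f(x)-f(y)|=O(e^{-\lambda t})$, so $\lambda'\ge\lambda$. \qed

\section{Appendix}

The following is the scalar product representation of \cite[Section 5]{CFG}, written in our normalization. Let $\qbin{a}{b}:=(\tau)_a/((\tau)_b(\tau)_{a-b})$ for $0\le b\le a$ and $0$ otherwise, and put
\[
Q(x,y):=\prod_{i=1}^L\qbin{x_i}{y_i}\,\tau^{\,y_iN^+_{i+1}(x-y)} .
\]

\begin{lemma}\label{lem:app}
If $r=N(x)-N(y)\ge0$, then
\begin{equation}\label{power}
\caA^r(x,y)=(\tau)_r\,Q(x,y).
\end{equation}
Moreover,
\[
D_\alpha(x,n)=\sum_{k=0}^{N(x)\wedge N(n)}\Big(-\frac{q^{-1-\sigma\theta}}{\alpha}\Big)^k\tau^{k^2-kN(x)}\sum_{y\in\Omega_{L,k}}\frac{Q(x,y)\,Q(n,y)}{\mu(y)} .
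\]
\end{lemma}

\begin{proof}
From the definition of $Q$,
\[
\tau^{N^-_{i-1}(x)}(1-\tau^{x_i})\,Q(x-\delta_i,y)=\tau^{N^-_{i-1}(x-y)}(1-\tau^{x_i-y_i})\,Q(x,y).
\]
The sum over $i$ telescopes to $(1-\tau^r)Q(x,y)$, and \eqref{power} follows by induction on $r$.

For the second formula, expand the product in \eqref{D} and use
\[
\frac{(\tau^{-a})_b}{(\tau)_b}=(-1)^b\,\tau^{b(b-1)/2-ab}\qbin ab .
\]
The term indexed by $y\in\Omega_{L,k}$ becomes
\[
\Big(-\frac{q^{-1-\sigma\theta}}{\alpha}\Big)^k\,\frac{\tau^{-kN(x)}}{\mu(y)}\prod_{i=1}^L\qbin{x_i}{y_i}\qbin{n_i}{y_i}\,\tau^{\,y_i^2+y_iN^+_{i+1}(x)+y_iN^+_{i+1}(n)} .
\]
Since $\sum_i\big(y_i^2+2y_iN^+_{i+1}(y)\big)=k^2$, the last product equals $\tau^{k^2}Q(x,y)Q(n,y)$.
\end{proof}

\end{document}
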